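\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GK}{\mathsf{GK}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\rgc}{\mathfrak{rgc}}
\newcommand{\orgc}{\mathfrak{orgc}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PCY}{\mathcal{P}re\mathcal{CY}^3}
\newcommand{\sip}{\smallskip}

\begin{document}
\sloppy

\title{Cusp forms and free Lie algebras of ribbon graphs}
\author{Claude}
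\date{Autonomous unpublished manuscript}

\begin{abstract}
Ribbon graphs with one boundary span a dg Lie algebra $\rgc_d$ whose cohomology is, up to
degree shifts, $\prod_{g\geq 1}H_c^\bu(\cM_{g,1})$. We prove that this cohomology contains the
free graded Lie algebra generated by
$$
\bigoplus_{k} S_{k+2}\ot \odot^k H^\bu(\GC_2),
$$
where $S_{k+2}$ is the space of cusp forms of weight $k+2$ for $SL_2(\Z)$ and $\GC_2$ is the
Kontsevich graph complex.

\sip

It follows that the Lie algebra of homotopy derivations of the dg properad $\PCY_d$ of
pre-Calabi-Yau algebras is not solvable for any $d$. For $d=2$ the known copy of the
Grothendieck-Teichm\"uller Lie algebra $\grt_1$ in degree $1$ has zero bracket, while a copy of
$\odot^{10}\grt_1$ in degree $20$ generates a free Lie algebra.
\end{abstract}

\maketitle
\markboth{}{}

{\Large
\section{\bf Introduction}
}

\subsection{A free Lie algebra in the cohomology of $\cM_{g,1}$}
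Substitution of one ribbon graph into the vertices of another makes the complex $\rgc_d$ of
ribbon graphs with one boundary into a dg Lie algebra \cite{MW}. Its cohomology
\begin{equation}\label{1: H(rgc)}
H^\bu(\rgc_d)=\prod_{g\geq 1}H_c^{\bu+2gd-1}(\cM_{g,1})
\end{equation}
is therefore a graded Lie algebra whose bracket adds genera. S.\ Merkulov proved in \cite{M} that
$\rgc_d$ is quasi-isomorphic to the dg Lie algebra $\orgc_{d+1}$ of ribbon quivers, and that the
latter governs universal deformations of pre-Calabi-Yau structures.

\sip

For the Kontsevich complex $\GC_2$ of ordinary graphs the bracket on cohomology is known to be
rich. One has $H^0(\GC_2)=\grt_1$ by \cite{W1}. This Lie algebra contains a free Lie algebra on
generators $\sigma_3,\sigma_5,\ldots$ by \cite{Br}, and is now known to coincide with it (see
\cite{W2}). We show that the Lie algebra (\ref{1: H(rgc)}) also contains a free Lie algebra,
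with far more generators.

\sip

Let $S_{k+2}$ be the space of cusp forms of weight $k+2$ for $SL_2(\Z)$. It is non-zero for $k=10$
and for all even $k\geq 14$. Set
$$
U:=\bigoplus_{k} S_{k+2}\ot\odot^k H^\bu(\GC_2).
$$
If $\ga_i\in H^{m_i}(\GC_2)$ has loop order $h_i$, we assign to $f\ot\ga_1\cdots\ga_k$ the genus
$g=1+\sum h_i$ and the degree $2k+\sum m_i+2g(1-d)$.

\subsubsection{\bf Theorem}\label{1: Theorem free}
{\it For any $d\in\Z$ there is a genus preserving monomorphism of graded Lie algebras
$$
\mathsf{FreeLie}(U)\lon H^\bu(\rgc_d).
$$}

\sip

The number of generators grows super-exponentially with the genus, because the dimension of
$H^\bu(\GC_2)$ does \cite{Bo}.

\sip

The space $H^\bu(\GC_2)$ also maps to (\ref{1: H(rgc)}) without any cusp form: one identifies
it with the weight zero part of $\bigoplus_g H_c^\bu(\cM_g)$ as in \cite{CGP} and pulls back to
$\cM_{g,1}$. We denote this map by $\ga\mapsto\ga^\flat$. Its image behaves in the opposite way.

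\subsubsection{\bf Proposition}\label{1: Prop abelian}
{\it One has $[\ga_1^\flat,\ga_2^\flat]=0$ for all $\ga_1,\ga_2\in H^\bu(\GC_2)$.}

\subsection{The bracket in terms of nodal curves}\label{1: subsec geometry}
Both statements are proved by moving the bracket from ribbon graphs to the Deligne-Mumford
compactification. Fix $g_1,g_2\geq 1$ and put $g=g_1+g_2$ and $Y=\cM_{g_1,1}\times\cM_{g_2,1}$. Let
$$
\rho: X\lon Y
$$
be the proper family whose fibre over $\big((C_1,p_1),(C_2,p_2)\big)$ is the union of $C_1$ and $C_2$
with $p_1$ and $p_2$ identified. Define $\phi: X\to\oM_{g,1}$ on a point $x$ of this fibre as follows.
\begin{itemize}
\item[(i)] If $x\in C_1\setminus p_1$, attach $C_2$ to $C_1$ by gluing $p_2$ to $x$, and keep $p_1$ as
the marked point.
\item[(ii)] If $x\in C_2\setminus p_2$, do the same with the two curves interchanged.
\item[(iii)] If $x=p_1=p_2$, attach both curves to a rational curve carrying the marked point.
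\end{itemize}
The union of $\cM_{g,1}$ and $Z:=\phi(X)$ is open in $\oM_{g,1}$, so there is a connecting homomorphism
$\p: H_c^\bu(Z)\to H_c^{\bu+1}(\cM_{g,1})$. The map of stacks $X\to Z$ is an isomorphism for
$g_1\neq g_2$ and an \'etale double cover for $g_1=g_2$.

\subsubsection{\bf Proposition}\label{1: Prop geometry}
{\it For homogeneous $a\in H_c^\bu(\cM_{g_1,1})$ and $b\in H_c^\bu(\cM_{g_2,1})$ the bracket in
(\ref{1: H(rgc)}) is given by
$$
[a,b]=c\cdot\p\,\phi_!\,\rho^*(a\times b),
$$
where $c$ is a non-zero number depending only on $d$, the genera and the degrees.}

\subsection{An application to pre-Calabi-Yau structures}
Let $\PCY_d$ be the dg properad of degree $d$ pre-Calabi-Yau algebras considered in \cite{M}, and
let $\Der(\PCY_d)$ be its genus completed dg Lie algebra of boundary preserving derivations. By
Theorems 1.2.1 and 1.3.1 of \cite{M}, $H^\bu(\rgc_{d-1})$ is a Lie subalgebra of codimension one in
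$H^\bu(\Der(\PCY_d))$. Hence we obtain the following.

\subsubsection{\bf Corollary}
{\it For every $d\in\Z$ the Lie algebra $H^\bu(\Der(\PCY_d))$ contains a free Lie algebra with infinitely
many generators of even degree. For $d=2$ the subspace $\grt_1^\flat\subset H^1(\Der(\PCY_2))$ has zero
bracket, and there is a subspace
$$
\odot^{10}\grt_1\subset H^{20}(\Der(\PCY_2))
$$
which generates a free Lie algebra.}

\sip

For example, if $\Delta\in S_{12}$ is the discriminant form, the bracket of $\Delta\ot\sigma_3^{10}$
and $\Delta\ot\sigma_3^{9}\sigma_5$ is a non-zero class in $H_c^{167}(\cM_{64,1})$.

\sip

These results do not determine the whole Lie algebra (\ref{1: H(rgc)}). In particular we do not decide
whether $\rgc_d$ is formal, nor whether $H^0(\Der(\PCY_3))$ is abelian.

\subsection{Earlier work}
We use the complex of stable graphs of E.\ Getzler and M.\ Kapranov \cite{GK}. Classes made of one
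elliptic vertex carrying a cusp form, with weight zero graphs attached to it, were introduced by
S.\ Payne and T.\ Willwacher \cite{PW} for the form $\Delta$; see \cite{CLPW} for further holomorphic
forms. Our generators are classes of this kind, and the distinguished and undistinguished
half-edges of \S\ref{4: subsec R} are modelled on the $\omega$- and $\epsilon$-legs of \cite{PW}.
Their iterated brackets have arbitrarily many elliptic vertices. We detect them with the help of a
vanishing theorem in genus two from \cite{CLPW}, which rests on \cite{Pet}. The operation of
\S\ref{3: subsec grafting} is a version of the grafting of rooted trees \cite{CL}.

\subsection{Some notation}
We work over $\C$. Moduli spaces are understood as stacks. The symbol $\odot^k$ denotes the graded
symmetric power, and $\bS_k$ the symmetric group. We take $\GC_2$ and $\grt_1$ to be direct sums over
loop orders. Edges and legs of ordinary and stable graphs are treated as variables of degree $1$, which
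anticommute with each other and with $1$-forms. For a finite set $E$ of such variables, $\det E$ is the
line spanned by their product. A {\it bridge}\, is an edge whose removal disconnects a graph.

\bigskip

{\Large
\section{\bf Three graph complexes}
}

\subsection{Reminder on the dg Lie algebra $\rgc_d$}
The space $\rgc_d$ is spanned by connected ribbon graphs with one boundary, equipped with an
orientation, and a graph of genus $g$ has degree $\#E(\Ga)-2gd$ \cite{MW,M}. The pre-Lie product
$\Ga_1\circ\Ga_2$ is the sum over all ways to replace a vertex of $\Ga_1$ by $\Ga_2$, re-attaching the
loose half-edges to the corners of $\Ga_2$ in their cyclic order. The bracket is the graded commutator
of $\circ$. The differential is $\delta=[\mu,\ ]$, where $\mu$ is the graph with two vertices and one edge.
The pre-Lie identity gives
\begin{equation}\label{2: defect}
\delta(a\circ b)=\delta a\circ b+(-1)^{|a|}a\circ\delta b-a\cup b,
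\qquad a\cup b:=(\mu\circ a)\circ b-\mu\circ(a\circ b).
\end{equation}
Up to a non-zero normalization, $\Ga_1\cup\Ga_2$ is the signed sum over all ways to join a corner of
$\Ga_1$ to a corner of $\Ga_2$ by a new edge. This operation is graded symmetric and satisfies
\begin{equation}\label{2: cup closed}
\delta(a\cup b)=-\delta a\cup b-(-1)^{|a|}a\cup\delta b .
\end{equation}
In positive genus the graphs with all vertices at least trivalent span a quasi-isomorphic dg Lie
subalgebra, on which $\delta$ is the splitting of vertices. From now on $\rgc_d$ denotes this subalgebra.

\sip

Let $\Sigma$ be a closed oriented surface of genus $g\geq 1$ with a base point $p$, and let $\Mod_{g,1}$ be
its mapping class group. A {\it marking}\, of a ribbon graph is an isotopy class of embeddings of it as a
spine of $\Sigma\setminus p$. Let $C(g)$ be the complex spanned by marked at least trivalent graphs, with
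the differential $\delta$ and the homological degree $6g-3-\#E(\Ga)$. By \cite{H,P} it is the cellular
chain complex of a contractible cell complex $\mathcal{S}_g$ on which $\Mod_{g,1}$ acts with finite
stabilizers; the cell of $\Ga$ is a product of associahedra, one for each vertex. This holds for both
parities of $d$, since the two orientation conventions differ by the determinant of $H_1(\Sigma)$
\cite{CV}, on which $\Mod_{g,1}$ acts trivially.

\sip

Thus $C(g)$ is a projective resolution of $\C$ over $\C[\Mod_{g,1}]$. Its coinvariants form the genus $g$
part of $\rgc_d$, and (\ref{1: H(rgc)}) is the Poincar\'e duality
$H_i(\Mod_{g,1})=H_c^{6g-4-i}(\cM_{g,1})$.

\subsection{The Kontsevich graph complex}
We view an element $\ga\in\GC_2$ as a rule which assigns an element $\ga(K)\in\det E(K)$ to every
connected at least trivalent graph $K$. The rule is invariant under isomorphisms and is zero on graphs
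with loops. By invariance it is also zero on graphs with multiple edges. The differential is
$$
(\delta\ga)(K)=\sum_{e\in E(K)}e\cdot\ga(K/e).
$$
An element supported on graphs of loop order $h$ with $2h+m$ edges has degree $m$.

\subsection{The Getzler-Kapranov complex}\label{2: subsec GK}
Let $\Ga$ be a stable graph of genus $g$ with one leg $\ell$. Put $\oM_\Ga=\prod_v\oM_{g_v,n_v}$, and let
$\xi_e:\oM_\Ga\to\oM_{\Ga/e}$ be the gluing map of an edge $e$. An element $x\in\GK_g$ assigns to every
such $\Ga$, invariantly under isomorphisms, an element
$$
x(\Ga)\in\mathcal{A}^\bu(\oM_\Ga)\ot\det\big(E(\Ga)\sqcup\{\ell\}\big),
$$
where $\mathcal{A}^\bu$ stands for smooth complex differential forms. The differential is the sum of the
de Rham differential and
$$
(\delta x)(\Ga)=\sum_{e\in E(\Ga)}e\cdot\xi_e^*\,x(\Ga/e).
$$
If one uses locally constant functions in place of forms, and grades by the number of edges, one
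obtains a complex of sheaves $\cK$ on $\oM_{g,1}$. It is the standard resolution of $j_!\C$ associated
with a normal crossing divisor, $j$ being the inclusion of $\cM_{g,1}$. Hence (cf.\ \cite{GK,PW})
\begin{equation}\label{2: H(GK)}
H^{\bu+1}(\GK_g)=H_c^\bu(\cM_{g,1}).
\end{equation}
The shift comes from the leg. The degrees of a class in $\GK_g$ and in $\rgc_d$ have the same parity.

\sip

Holomorphic forms on $\oM_\Ga$ are closed, so they span a subcomplex
$\sG\subset\GK:=\bigoplus_{g\geq 1}\GK_g$ with differential $\delta$. Forms of positive degree span a direct
summand $\sG^+$ of this complex.

\subsubsection{\bf Lemma}\label{2: Lemma injective}
{\it The map $H^\bu(\sG)\to H^\bu(\GK)$ is injective.}

\begin{proof}
Let $Q$ be the quotient of $\GK$ by the subcomplex of forms of type $(r,s)$ with $s>0$. For each $\Ga$ the
quotient $\mathcal{A}^{\bu,0}(\oM_\Ga)$ of the de Rham complex is conjugate to the Dolbeault complex of the
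structure sheaf. By Hodge theory the holomorphic forms map isomorphically onto its cohomology. Filtering by
the number of edges, we see that the composition $\sG\to\GK\to Q$ is a quasi-isomorphism.
\end{proof}

\subsection{Holomorphic forms in genus at most two}\label{2: subsec forms}
We use the following known facts.
\begin{itemize}
\item[(F0)] The rational variety $\oM_{0,n}$ has no non-zero holomorphic forms of positive degree.

\item[(F1)] Choose one marked point of a genus one curve as the origin, write the curve as
$\C/(\Z+\tau\Z)$, and let $z_h$ be the positions of the other points. Every holomorphic $(k+1)$-form on
$\oM_{1,n}$, $k\geq 0$, is a sum of terms
$$
F(\tau)\,d\tau\,dz_{h_1}\cdots dz_{h_k},\qquad F\in\cO,
$$
where $\cO$ is the space of holomorphic functions on the upper half-plane. For $f\in S_{k+2}$ the form
$f(\tau)\,d\tau\,dz_1\cdots dz_k$ extends to a holomorphic form of top degree on $\oM_{1,k+1}$. See
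\cite[\S 2]{CLP}.

\item[(F2)] The space $\oM_{2,n}$ has no non-zero holomorphic forms of positive even degree
\cite[Proposition 3.4]{CLPW}.
\end{itemize}
The coordinates in (F1) are regular on curves with rational tails. Suppose that a set of points not
containing the origin moves onto a rational tail attached at a node $t$. Then the restriction of a form to
this divisor is obtained by substituting $dz_t$ for $dz_h$ for every $h$ in the set.

\bigskip

{\Large
\section{\bf Proof of Proposition \ref{1: Prop geometry}}
}

\subsection{Three subgroups of the mapping class group}
Let $\Sigma$ have genus $g=g_1+g_2$. Choose disjoint subsurfaces $\Sigma_1,\Sigma_2\subset\Sigma\setminus p$ of
genera $g_1,g_2$, bounded by single curves $c_1,c_2$. Their complement is an annulus containing $p$. Let
$P_i\subset\Mod_{g,1}$ be the stabilizer of $c_i$, and put
$$
P_{12}=P_1\cap P_2,\qquad B=\Mod_{g_1,1}\times\Mod_{g_2,1}.
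$$
We take $\Sigma_i/c_i$, pointed by the image of $c_i$, as the reference surface of genus $g_i$. Collapsing a
disk identifies $(\Sigma/\Sigma_2,p)$ with $\Sigma_1/c_1$ up to isotopy, and $(\Sigma/\Sigma_1,p)$ with
$\Sigma_2/c_2$.

\sip

The group $P_2$ acts on $(\Sigma/\Sigma_2,p)$ and on $\Sigma_2/c_2$, which gives a surjection $P_2\to B$. In
the same way we get a surjection $P_1\to B$. The two restrict to the same surjection $P_{12}\to B$. Denote the
three kernels by $N_2$, $N_1$ and $N_{12}$. The group $N_{12}\simeq\Z^2$ is generated by the Dehn twists along
$c_1$ and $c_2$. By the Birman exact sequence, each $N_i$ is a central extension of a free group by the twist
along $c_i$. So none of the three groups has homology above degree $2$.

\sip

The coinvariants
$$
D_1=C(g)_{N_1},\qquad D_2=C(g)_{N_2},\qquad D_{12}=C(g)_{N_{12}}
$$
are complexes of projective $\C[B]$-modules which compute the homology of these groups. Let $D$ be the cone of
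the diagonal map $D_{12}\to D_1\oplus D_2$. Then
\begin{equation}\label{3: H(D)}
H_i(D)=0\ \ \text{for}\ i>3,\qquad H_3(D)\subseteq H_2(N_{12})\simeq\C.
\end{equation}
The difference of the projections of $D_2$ and $D_1$ to the coinvariants of $\Mod_{g,1}$ is a $B$-invariant
chain map $\pi: D\to\rgc_d$.

\subsection{Lifting the bracket to marked graphs}
Let $\Ga_1$ and $\Ga_2$ be marked graphs of genera $g_1$ and $g_2$. A summand $\Ga$ of $\Ga_1\circ\Ga_2$
contains $\Ga_2$ as a subgraph, with quotient $\Ga_1$. It has a marking for which $\Ga_2$ is a spine of
$\Sigma_2$ and which induces the given markings of $\Ga_2\subset\Sigma_2$ and $\Ga_1\subset\Sigma/\Sigma_2$.
This marking is unique up to $N_2$. Hence $a\circ b$ lifts to a $B$-equivariant map
$$
m_2: C(g_1)\ot C(g_2)\lon D_2
$$
of homological degree $3$. Similarly $(-1)^{|a||b|}b\circ a$ lifts to a map $m_1$ with values in $D_1$. A
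summand of $\Ga_1\cup\Ga_2$ has a marking which extends the given embeddings $\Ga_i\subset\Sigma_i$, and it is
unique up to $N_{12}$. So $\cup$ lifts to a map $m_{12}$ of degree $2$ with values in $D_{12}$.

\sip

These definitions make sense for graphs with vertices of any valency. The identities (\ref{2: defect}) and
(\ref{2: cup closed}) come from matching equal summands. Two matched summands have the same distinguished
subsurfaces up to isotopy and the same induced markings, because splitting a vertex and adding a univalent
vertex do not change the thickening of an embedded graph. The identities therefore hold for the lifts. This
says that, with the sign dictated by the cone,
$$
m=(m_1,m_2,\pm m_{12}): C(g_1)\ot C(g_2)\lon D
$$
is a $B$-equivariant chain map of degree $3$. By construction $\pi\circ m$ induces the bracket of $\rgc_d$.

\subsubsection{\bf Lemma}\label{3: Lemma nonzero}
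{\it The induced map $\C=H_0\big(C(g_1)\ot C(g_2)\big)\to H_3(D)$ is non-zero.}

\begin{proof}
Take $\Ga_1$ and $\Ga_2$ trivalent. It suffices to show that the cycle $m_{12}(\Ga_1\ot\Ga_2)$ is non-zero in
$H_2(N_{12})$.

\sip

Consider the marked graphs obtained by joining $\Ga_1$ to $\Ga_2$ by a bridge, each end of which is attached
either at a corner or to a side of an edge. Their cells in $\mathcal{S}_g/N_{12}$ are points, intervals and
squares, according to the number of ends attached at corners. Different positions of the ends give different
cells. Indeed, the bridge is the edge dual to the loop at $p$ separating $\Sigma_1$ from $\Sigma_2$, and deleting
it recovers the marked graphs $\Ga_i$ together with the two positions.

\sip

These cells form a torus, the product of the boundary circles of $\Ga_1$ and $\Ga_2$. Moving one end of the
bridge once around the boundary of $\Ga_i$ changes the marking by the Dehn twist along $c_i$. The inclusion of the
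torus is thus an isomorphism on fundamental groups, and so a homotopy equivalence. The cycle
$m_{12}(\Ga_1\ot\Ga_2)$ is a combination of all squares of the torus with non-zero coefficients. It is therefore
a non-zero multiple of the fundamental class.
\end{proof}

Since $C(g_1)\ot C(g_2)$ is a projective resolution of $\C$ over $\C[B]$, it follows from (\ref{3: H(D)}) that an
equivariant chain map of degree $3$ from it to $D$ is determined up to homotopy by the induced map
$\C\to H_3(D)$. So $H_3(D)\simeq\C$, and in the derived category of $\C[B]$-modules $m$ is a non-zero multiple of
the canonical morphism from the top homology of $D$ to $D$.

\subsection{A bundle of closed $3$-manifolds}
Let $\widehat{\cM}$ be the real oriented blow-up of $\oM_{g,1}$ along the boundary divisor. It is the quotient of
Harvey's bordification $\widehat{T}$ of Teichm\"uller space by the proper action of $\Mod_{g,1}$. The space
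$\widehat{T}$ is a contractible manifold with corners, whose open faces are contractible and indexed by
multicurves \cite{Hv,ACG}. Let $F_1$, $F_2$ and $F_{12}$ be the open faces of $c_1$, $c_2$ and $c_1\cup c_2$, and put
$$
\widetilde{L}=(F_1\cup F_{12})/N_1\ \cup_{F_{12}/N_{12}}\ (F_2\cup F_{12})/N_2,
\qquad L=\widetilde{L}/B.
$$
Choose an equivariant quasi-isomorphism from $C(g)$ to the singular chains of $\widehat{T}$. Together with the
inclusions of the faces it identifies $D$, in the derived category of $\C[B]$-modules, with the chain complex of
$\widetilde{L}$. It also identifies the map induced by $\pi$ with the one induced by the natural map
$\iota: L\to\p\widehat{\cM}\subset\widehat{\cM}$.

\sip

The orbifold $L$ is the pullback of $\widehat{\cM}\to\oM_{g,1}$ along $\phi$. The composition $q: L\to X\to Y$ is a
fibre bundle. Its fibre is a closed oriented $3$-manifold, made of circle bundles over $\Sigma_1$ and $\Sigma_2$
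glued along their boundary tori. The canonical morphism from $H_3(D)$ to $D$ therefore induces the transfer
$H_\bu(Y)\to H_{\bu+3}(L)$. We conclude that the bracket is a non-zero multiple of the composition
$$
H_\bu(Y)\xrightarrow{\ \text{transfer}\ }H_{\bu+3}(L)\xrightarrow{\ \iota_*\ }H_{\bu+3}(\p\widehat{\cM})
\lon H_{\bu+3}(\widehat{\cM}).
$$
Under Poincar\'e duality these three maps become, up to sign, $q^*$, $\iota_!$ and the connecting homomorphism of
the pair $(\widehat{\cM},\p\widehat{\cM})$. Connecting homomorphisms are natural for the proper blow-down map
$\cM_{g,1}\cup\iota(L)\to\cM_{g,1}\cup Z$. Hence this composition equals $\p\,\phi_!\,\rho^*$, which proves
Proposition \ref{1: Prop geometry}.

\subsection{The bracket in the Getzler-Kapranov complex}\label{3: subsec grafting}
A bridge $e$ of a stable graph $\Ga$ cuts it into two parts. Let $\Ga'_e$ be the part containing the leg, with its
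half of $e$ erased. Let $\Ga''_e$ be the other part, with $e$ as its leg. For $a,b\in\GK$ define
\begin{equation}\label{3: grafting}
(a\triangleleft b)(\Ga)=\sum_e a(\Ga'_e)\cdot b(\Ga''_e),
\qquad \{a,b\}=a\triangleleft b-(-1)^{|a||b|}\,b\triangleleft a.
\end{equation}
The sum runs over the bridges for which $\Ga'_e$ is stable, and the forms are pulled back along the forgetful map
$\oM_\Ga\to\oM_{\Ga'_e}\times\oM_{\Ga''_e}$.

\subsubsection{\bf Lemma}\label{3: Lemma grafting}
{\it The operation $\{\ ,\ \}$ is a chain map. For classes $a$ and $b$ which are homogeneous in genus and degree,
$\{a,b\}$ is a non-zero multiple of $[a,b]$ under the identifications (\ref{1: H(rgc)}) and (\ref{2: H(GK)}).}

\begin{proof}
In $\delta(a\triangleleft b)-\delta a\triangleleft b-(-1)^{|a|}a\triangleleft\delta b$ all terms cancel except those
in which the end of the bridge $e$ on the side of the leg is a trivalent vertex of genus zero, and the contracted
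edge is another edge at this vertex. If the two other half-edges at the vertex belong to edges, the two such terms
differ by the transposition of these edges and cancel. Otherwise the vertex carries the leg and an edge $e'$, and
the term is
\begin{equation}\label{3: corner term}
-\,\ell\cdot a(\Ga''_{e'})\cdot b(\Ga''_e).
\end{equation}
The sum of these terms is graded symmetric in $a$ and $b$. So $\{\ ,\ \}$ is a chain map.

\sip

To identify it, we repeat the construction with sheaves. The family $X$ extends to a family
$\overline{X}=\overline{X}_1\cup\overline{X}_2$ over $\overline{Y}=\oM_{g_1,1}\times\oM_{g_2,1}$, where
$$
\overline{X}_1=\oM_{g_1,1}\times\oM_{g_2,2},\qquad \overline{X}_2=\oM_{g_1,2}\times\oM_{g_2,1},
\qquad \overline{X}_1\cap\overline{X}_2=\overline{Y}.
$$
We keep the names $\rho$ and $\phi$ for the extended maps, and put $X_i=X\cap\overline{X}_i$. We write $\C_X$, $\C_Y$
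and so on for constant sheaves extended by zero. The complex $\cK_Y=\cK\boxtimes\cK$ on $\overline{Y}$ resolves $\C_Y$.

\sip

The strata of $\overline{X}_i$ are indexed by stable graphs with a distinguished bridge cutting off genus $g_i$. As in
\S\ref{2: subsec GK} they give a complex of sheaves $\cK_i$, graded by the total number of edges. The graphs in which
the distinguished bridge meets the leg at a trivalent vertex of genus zero span a subcomplex. For both values of $i$
this subcomplex is $\cK_Y[-2]$, and the quotient resolves $\C_{X_i}[-1]$. Let $\cK_X$ be the sum of $\cK_1$ and $\cK_2$
amalgamated along $\cK_Y[-2]$. The connecting map $\C_{X_1}\oplus\C_{X_2}\to\C_Y$ is given, up to signs, by the
restrictions. So $\cK_X$ is quasi-isomorphic to $\C_X[-1]$.

\sip

The terms (\ref{3: corner term}) lie in the common subcomplex. Hence $\{\ ,\ \}$ is induced by the two morphisms
$$
\rho^{-1}\cK_Y\lon\cK_X[1],\qquad \phi_*\cK_X\lon\cK.
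$$
The first is given by (\ref{3: grafting}) with the bridge $e$ distinguished. It is a quasi-isomorphism, and it
induces $\pm\rho^*$. The second forgets which bridge is distinguished, and it defines an element of
$\Hom(\phi_*\C_X,j_!\C[1])$.

\sip

This group can be computed on the open set $V=\cM_{g,1}\cup Z$. As $Z$ has real codimension $2$ in $V$, we have
$\Hom(\phi_*\C_X,\C_V[i])=0$ for $i\leq 1$. The exact sequence $0\to j_!\C\to\C_V\to\C_Z\to 0$ then gives
$$
\Hom(\phi_*\C_X,j_!\C[1])=\Hom(\phi_*\C_X,\C_Z)=H^0(X)=\C,
$$
and a generator induces $\p\,\phi_!$. Our element is non-zero, because near a general point of $Z$ it is the inclusion
of $\C_Z[-1]$ into the complex $\C_V\to\C_Z$. Now apply Proposition \ref{1: Prop geometry}.
\end{proof}

\bigskip

{\Large
\section{\bf Proof of Theorem \ref{1: Theorem free}}
}

\subsection{The generators}\label{4: subsec generators}
Let $\ga\in\GC_2$ and let $\Ga$ be a stable graph with one leg. If all vertices of $\Ga$ have genus zero and erasing
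the leg leaves an at least trivalent graph $K$, we put $\ga(\Ga):=\ga(K)$. In all other cases we put $\ga(\Ga):=0$.
Define $\ga^\flat\in\sG$ by
$$
\ga^\flat(\Ga)=\ell\cdot\ga(\Ga).
$$
This is the pullback along $\oM_{g,1}\to\oM_g$ mentioned in the Introduction.

\sip

If $\ga$ is closed, so is $\ga^\flat$. Indeed, if $\Ga$ has a loop or a vertex of positive genus, every term of
$(\delta\ga^\flat)(\Ga)$ vanishes. If the leg is attached to a trivalent vertex, only the contractions of the two edges
at that vertex contribute, and they cancel. In the remaining case the sum is $-\ell\cdot(\delta\ga)(K)=0$.

\sip

Let $f\in S_{k+2}$ and let $\ga_1,\ldots,\ga_k$ be cocycles in $\GC_2$. We define
$x=x(f;\ga_1,\ldots,\ga_k)\in\sG^+$ as follows. Suppose that the leg of $\Ga$ is attached to a vertex of genus one and
valency $k+1$, and that the other half-edges at this vertex belong to bridges $e_1,\ldots,e_k$. Take the leg as the
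origin in (F1) and set
\begin{equation}\label{4: generator}
x(\Ga)=\ell\,f(\tau)\,d\tau\sum_{\sigma\in\bS_k}\ \prod_{i=1}^k
\Big(e_{\sigma(i)}\,dz_{e_{\sigma(i)}}\ \ga_i\big(\Ga''_{e_{\sigma(i)}}\big)\Big).
\end{equation}
On all other graphs set $x(\Ga)=0$.

\sip

The element $x$ is graded symmetric in the $\ga_i$, and it is a cocycle. In $\delta x$ the terms which degenerate the
genus one vertex vanish, as a holomorphic form of top degree restricts to zero on a divisor. The other terms cancel
because the $\ga_i^\flat$ are closed. If $\ga_i$ has loop order $h_i$ and degree $m_i$, then $x$ has genus
$g=1+\sum h_i$ and degree
$$
2k+2+\sum(2h_i+m_i)=2g+2k+\sum m_i
$$
in $\GK_g$. Its degree in $H^\bu(\rgc_d)$ is smaller by $2gd$. Choosing cocycle representatives linearly, we obtain a
map $x: U\to H^\bu(\sG^+)$ whose composition to $H^\bu(\rgc_d)$ preserves genus and degree.

\subsection{A map to a tensor algebra}\label{4: subsec R}
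Consider the complex
$$
W=\bigoplus_{k\geq 2\ \text{even}}\cO\ot\GC_2^{\ot k}
$$
and its tensor algebra $T(W)=\bigoplus_{n\geq 1}W^{\ot n}$, graded modulo $2$. We construct an even map
$R:\sG\to T(W)$ by evaluating elements of $\sG$ on a family of test graphs.

\sip

Fix positive even integers $k_1,\ldots,k_n$ and connected, at least trivalent graphs $K_{ij}$ without loops, for
$1\leq i\leq n$ and $1\leq j\leq k_i$. Start with a chain of genus one vertices $v_1,\ldots,v_n$. The leg $\ell_1$ is
attached to $v_1$, and an edge $\ell_{i+1}$ joins $v_i$ to $v_{i+1}$. At $v_i$ we take $\ell_i$ as the origin. Give the
vertices of each $K=K_{ij}$ genus zero, and attach $K$ to $v=v_i$ in one of the following ways.
\begin{itemize}
\item[(I)] Choose a vertex $w$ of $K$, of valency $|w|$, and join it to $v$ by a new edge $t$. This attachment has
weight $|w|-2$.
\item[(II)] Choose a half-edge $h$ of $K$, belonging to an edge $e$. Cut $e$ in the middle and attach both new ends to
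$v$. Call $t$ the resulting edge which contains $h$, and keep the name $e$ for the other one. This attachment has
weight $-1$.
\end{itemize}
In both cases the attached edges are $E(K)\sqcup\{t\}$. We write $t_{ij}$ for $t$ and call its end at $v_i$
{\it distinguished}. No other half-edge is distinguished.

\sip

Let $a\in\sG$ and let $\Ga$ be a test graph obtained in this way. Write $a(\Ga)$ in the coordinates of (F1), and set
$dz_h=0$ for every half-edge $h$ which is not distinguished. Denote by
$$
a\langle\Ga\rangle\in\cO^{\ot n}\ot\det\Big(\coprod_{i,j}E(K_{ij})\Big)
$$
the coefficient of the even monomial
$$
\prod_{i=1}^n\Big(\ell_i\,d\tau_i\prod_{j=1}^{k_i}t_{ij}\,dz_{t_{ij}}\Big).
$$
We define the value of $R(a)$ on the collection $(K_{ij})$ to be the sum of the $a\langle\Ga\rangle$ over all choices of
attachments, each multiplied by the product of their weights. This value is invariant under isomorphisms of each
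$K_{ij}$. As $\Ga$ has genus $n$ plus the sum of the loop orders of the $K_{ij}$, only finitely many collections
contribute. So $R(a)$ is an element of $T(W)$.

\subsubsection{\bf Lemma}\label{4: Lemma R chain}
{\it The map $R$ commutes with the differentials.}

\begin{proof}
Both $R(\delta a)$ and $\delta R(a)$ vanish if some $K_{ij}$ has a multiple edge, so we may assume that none has. We
sort the terms of $R(\delta a)$ by the contracted edge of the test graph.

\sip

{\sc Step 1: edges of the chain}. Contracting $\ell_{i+1}$ creates a vertex of genus two. Only forms of degree
$k_i+k_{i+1}+2$ at this vertex contribute to the required coefficient. They vanish by (F2).

\sip

{\sc Step 2: edges joining two vertices of $K=K_{ij}$}. Let $e$ be such an edge, with ends $w$ and $w'$. The attachments
of type (II) which do not cut $e$ correspond bijectively to the attachments of type (II) of $K/e$. The attachments of
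type (I) at $w$ and at $w'$ both become the attachment at the merged vertex. Its weight is the sum of their weights, since
its valency is $|w|+|w'|-2$. The other attachments of type (I) are unchanged. So these terms add up to $\delta R(a)$.

\sip

{\sc Step 3: edges joining $K=K_{ij}$ to $v=v_i$}. We fix the attachments of all other graphs and show that these terms
cancel. For a vertex $w$ of $K$, let $\Ga_w$ be the graph in which $K$ is attached by identifying $w$ with $v$. For a
half-edge $h$ of $K$ at $w$, define $y_h$ in the same way as $a\langle\Ga\rangle$, but using the graph $\Ga_w$, with $h$
distinguished and with $dz_h$ in place of the factor $t\,dz_t$.

\sip

Consider the attachment of type (I) at $w$. Contracting $t$ gives $\Ga_w$, and $\xi_t^*dz_h=dz_t$ for all $h$ at $w$ by
\S\ref{2: subsec forms}. This term equals $\sum_{h\ \text{at}\ w}y_h$. Hence type (I) contributes in total
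\begin{equation}\label{4: type I}
\sum_w(|w|-2)\sum_{h\ \text{at}\ w}y_h .
\end{equation}

Consider next the attachment of type (II) at $h$. Let $e=\{h,h'\}$, with $h$ at $w$ and $h'$ at $w'$. Two edges join
$K$ to $v$.
\begin{itemize}
\item[(a)] Contracting $t$ gives $\Ga_w$. The role of $h$ is now played by the end of $e$ at $v$, which is not
distinguished. For the other half-edges $h''$ at $w$ we have $\xi_t^*dz_{h''}=dz_t$. This term equals
$\sum_{h''\ \text{at}\ w,\ h''\neq h}y_{h''}$.
\item[(b)] Contracting $e$ gives $\Ga_{w'}$, with $t$ in the role of $e$ and the distinguished end of $t$ in the role of
$h'$. For the other half-edges at $w'$ the form $dz$ pulls back to $dz_e$, which is set to zero. Interchanging the odd
variables $e$ and $t$ gives a sign, so this term equals $-y_{h'}$.
\end{itemize}
Sum over all $h$. A given $y_{h''}$, with $h''$ at $w$, occurs $|w|-1$ times in (a) and once, with a minus sign, in (b).
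The sum is therefore (\ref{4: type I}) again. Since type (II) has weight $-1$, the two contributions cancel.
\end{proof}

\subsubsection{\bf Lemma}\label{4: Lemma R mult}
{\it For $a,b\in\sG^+$ one has $R(a\triangleleft b)=R(a)\ot R(b)$.}

\begin{proof}
Evaluate (\ref{3: grafting}) on a test graph $\Ga$. By (F0), the factor $b(\Ga''_e)$ vanishes unless $\Ga''_e$ contains a
vertex of positive genus. So $e$ is one of the edges $\ell_{i+1}$. Then $\Ga'_e$ and $\Ga''_e$ are the test graphs built on
$v_1,\ldots,v_i$ and on $v_{i+1},\ldots,v_n$. Pulling back along the map which forgets the point $\ell_{i+1}$ at $v_i$ does
not change the expression of a form in the coordinates of (F1). Therefore
$$
(a\triangleleft b)\langle\Ga\rangle=\sum_{i=1}^{n-1}
a\langle\Ga'_{\ell_{i+1}}\rangle\cdot b\langle\Ga''_{\ell_{i+1}}\rangle .
$$
Summing over the attachments gives the concatenation product.
\end{proof}

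\subsubsection{\bf Lemma}\label{4: Lemma R generators}
{\it The composition $R\circ x$ maps $U$ injectively into the subspace $H(W)$ of $H(T(W))=T(H(W))$.}

\begin{proof}
The cocycle (\ref{4: generator}) is supported on graphs with a single genus one vertex, which has valency $k+1$ and carries
a form of degree $k+1$. So a test graph contributes only if $n=1$, $k_1=k$ and all attachments are of type (I). For a
graph $K$ of loop order $h$ we have $\sum_w(|w|-2)=2h-2$. Hence
$$
R\big(x(f;\ga_1,\ldots,\ga_k)\big)=\prod_{i=1}^k(2h_i-2)\cdot f\ot
\sum_{\sigma\in\bS_k}\pm\,\ga_{\sigma(1)}\ot\cdots\ot\ga_{\sigma(k)},
$$
with Koszul signs. All $h_i$ are at least $2$, and the symmetrization map
$\odot^kH^\bu(\GC_2)\to H^\bu(\GC_2)^{\ot k}$ is injective.
\end{proof}

\subsection{End of the proof}
The map $U\to H^\bu(\rgc_d)$ of \S\ref{4: subsec generators} extends to a morphism of graded Lie algebras
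$\mathsf{FreeLie}(U)\to H^\bu(\rgc_d)$. Choose a basis of $U$ which is homogeneous in genus and degree, and then a basis
$\{\lambda\}$ of $\mathsf{FreeLie}(U)$ consisting of Lie monomials in its elements. The subcomplex $\sG^+$ is closed under
$\{\ ,\ \}$. Let $x_\lambda\in H^\bu(\sG^+)$ be the value of the monomial $\lambda$ for this operation.

\sip

By Lemmas \ref{4: Lemma R chain} and \ref{4: Lemma R mult}, the class $R(x_\lambda)$ is the value of $\lambda$ for the graded
commutator in $T(H(W))$. A free graded Lie algebra embeds into the tensor algebra on its generators. So, by Lemma
\ref{4: Lemma R generators}, the classes $R(x_\lambda)$ are linearly independent, and hence so are the $x_\lambda$. They
remain linearly independent in $H^\bu(\GK)$ by Lemma \ref{2: Lemma injective}.

\sip

By Lemma \ref{3: Lemma grafting} and induction on the length of $\lambda$, the image of $\lambda$ in $H^\bu(\rgc_d)$ is a
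non-zero multiple of $x_\lambda$. These images are thus linearly independent, which proves Theorem \ref{1: Theorem free}.

\subsection{Proof of Proposition \ref{1: Prop abelian}}
Let $\ga_1,\ga_2\in\GC_2$ be homogeneous cocycles. Let $\ga_1\cup\ga_2\in\GC_2$ be the sum over all ways to join a vertex of
$\ga_1$ to a vertex of $\ga_2$ by a new edge. In $(\ga_1\cup\ga_2)^\flat$ the leg is attached either to $\ga_1$ or to $\ga_2$,
and these two cases are the two terms of the commutator in (\ref{3: grafting}). Thus
$$
\{\ga_1^\flat,\ga_2^\flat\}=\pm(\ga_1\cup\ga_2)^\flat.
$$
The insertion product of $\GC_2$ is pre-Lie, and the differential of $\GC_2$ is the bracket with the one-edge graph
\cite{W1}. So (\ref{2: defect}) holds in $\GC_2$, and it shows that $\ga_1\cup\ga_2$ is exact. The computation in
\S\ref{4: subsec generators} gives $\delta(\ga^\flat)=-(\delta\ga)^\flat$ for every $\ga\in\GC_2$, so
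$\{\ga_1^\flat,\ga_2^\flat\}$ is exact too. The Proposition now follows from Lemma \ref{3: Lemma grafting}.

\end{document}
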